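\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,tikz-cd,hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\s}{\mathcal}
\newcommand{\bb}{\mathbb}
\newcommand{\zf}{\text{ZF}}
\newcommand{\ufl}{\text{UFL}}
\newcommand{\sat}{\text{SAT}}
\newcommand{\inv}{^{-1}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\res}{\upharpoonright}

\begin{document}
\title{The provability order of compactness principles for CSPs is universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each finite constraint library $\s D$ determines a weak choice principle $K_{\s D}$, the compactness theorem for its Constraint Satisfaction Problem (CSP). We show that every countable partial order embeds into these principles, ordered by implication over $\zf$. Three-element libraries whose CSPs are solved by linear programming already suffice. To prove this, we attach a library to every finite connected graph and give an exact, decidable criterion for implication between the resulting principles. The models come from direct limits of hyperbolic groups. We also show that compactness for linear equations over all finite prime fields does not imply compactness for $2\sat$. This answers a question of Li, Shah, Snodgrass, Thornton, and Zhou and finishes the classification for two-element libraries.
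\end{abstract}

\maketitle

\section{Introduction}

A finite relational structure $\s D$, or \emph{constraint library}, gives rise to a Constraint Satisfaction Problem (CSP): decide whether a given structure in the same signature has a homomorphism to $\s D$. Three examples will recur:
\begin{itemize}
\item The complete graph $K_n$ gives the $n$-coloring problem.
\item The structure $2\sat=(\{0,1\},\leq,\neq,\{1\})$ gives satisfiability for clauses with two literals.
\item The structure $\bb F_p$, which is $\bb Z/p\bb Z$ with all of its affine relations, gives systems of linear equations modulo $p$.
\end{itemize}
For infinite instances, passing from local solutions to a global one takes some amount of choice.

\begin{definition}
The \textbf{compactness principle} $K_{\s D}$ says that a structure has a homomorphism to $\s D$ whenever all of its finite substructures do.
\end{definition}

The Ultrafilter Lemma (UFL) implies every $K_{\s D}$, and L\"auchli proved that $K_{K_3}$ implies UFL \cite{La}. Rorabaugh, Tardif, and Wehlau began the comparison of these principles for general $\s D$ \cite{RTW}. Both ends of the resulting \emph{provability order} now have algebraic descriptions.

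\begin{theorem}[Con(\zf)]
Let $\s D$ be a constraint library.
\begin{enumerate}
\item $\zf+K_{\s D}\vdash\ufl$ if and only if $\s D$ has no cyclic polymorphism \cite{KTV}.
\item $\zf\vdash K_{\s D}$ if and only if $\s D$ has totally symmetric polymorphisms of all arities \cite{RTW,LSSTZ}; see also \cite{Ta}.
\end{enumerate}
\end{theorem}

Much less is known in between. Li, Shah, Snodgrass, Thornton, and Zhou \cite{LSSTZ} used choice for finite sets to build an increasing $\omega$-chain and an infinite antichain. They also determined the order on two-element libraries except for one implication. One might hope from these results that the whole order is governed by a few simple invariants, such as finite sets of primes. We show that it is as complicated as a countable order can be, and we settle the missing implication.

\subsection{Results}
Our main theorem is the following.

\begin{theorem}[Con(\zf)]\label{thm: universal}
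For every countable partial order $Q$ there are three-element constraint libraries $\s D_q$, for $q\in Q$, such that
\[\zf+K_{\s D_q}\vdash K_{\s D_{q'}}\quad\Longleftrightarrow\quad q\leq q'.\]
Each $\s D_q$ has symmetric polymorphisms of all arities, and each $K_{\s D_q}$ follows from $K_{2\sat}$.
\end{theorem}

So the provability order has infinite descending chains and chains of type $\bb Q$. These occur among very easy CSPs, since a library with symmetric polymorphisms of all arities is solved by the basic linear programming relaxation \cite{KOTYZ}.

Theorem \ref{thm: universal} comes from a complete description of the order on a family of libraries indexed by graphs.

\begin{definition}
Let $H$ be a finite connected graph with at least one edge. The library $\s D_H$ is $(\{-1,0,1\},N,\leq,R_H)$, where $N=\{(x,y):y=-x\}$ and
\[R_H=\bigl\{x\in\{-1,0,1\}^{V(H)}: x\neq 0,\text{ and }x_u+x_v\leq 0\text{ for every edge }uv\bigr\}.\]
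The \textbf{double} $H^v$ of $H$ at a vertex $v$ consists of two disjoint copies of $H-v$, together with all edges between the two copies of the neighborhood of $v$. An \textbf{iterated double} of $H$ is a graph obtained from $H$ by doubling zero or more times.
\end{definition}

\begin{theorem}[Con(\zf)]\label{thm: criterion}
Let $H,J_1,\dots,J_k$ be finite connected graphs, each with at least one edge. The following are equivalent:
\begin{enumerate}
\item $\zf+K_{\s D_{J_1}}+\dots+K_{\s D_{J_k}}\vdash K_{\s D_H}$;
\item some $J_i$ has a homomorphism to an iterated double of $H$.
\end{enumerate}
Moreover, condition $(2)$ is decidable.
\end{theorem}

For example, the double of $K_n$ is $K_{2n-2}$. So all graphs containing a triangle give the same principle, and it is the weakest in the family.

Our last result concerns two-element libraries.

\begin{theorem}[Con(\zf)]\label{thm: boolean}
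There is a model of $\zf$ in which $K_{\bb F_p}$ holds for every prime $p$, while $K_{2\sat}$ and all of the principles $K_{\s D_H}$ fail.
\end{theorem}

Whether $K_{\bb F_2}$ implies $K_{2\sat}$ was the case left open in \cite{LSSTZ}. Combining Theorem \ref{thm: boolean} with that paper, the principle of a two-element library is equivalent to one of the five below, and the only implications are those generated by the arrows.
\begin{center}\begin{tikzcd}[row sep=small]
 & K_{2\sat}\arrow[dr] & & \\
\ufl\arrow[ur]\arrow[dr] & & K_{K_2}\arrow[r] & \top\\
 & K_{\bb F_2}\arrow[ur] & &
\end{tikzcd}\end{center}

We do not classify all of the principles $K_{\s D}$. In particular, choice for pairs fails in the models for Theorem \ref{thm: criterion}, and we do not know whether the order stays universal when choice for finite sets is added to $\zf$.

Several ingredients come from elsewhere. The use of fixed point properties of groups to control compactness goes back to Blass \cite{Bl}, and it was applied to CSPs in \cite{KTV}. The libraries $\s D_H$ are variations on a three-element example of Kun and Szegedy \cite{KS}. Doubling is a special case of split composition \cite{Cu}, and the tree in Section \ref{sec: legal} is a graph-labelled tree in the sense of \cite{GP}. Our groups are built by Ol'shanskii's method \cite{Ol}. Quotients that preserve a prescribed infinite set of elements appear in work of Minasyan \cite{Mi} and Coulon \cite{Co}. The model for Theorem \ref{thm: boolean} is a version of the one Mathias used to refute the order extension principle \cite{Ma}.

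The main text deals with groups. Appendix \ref{app: sc} contains the small cancellation argument, and Appendix \ref{app: zf} turns groups into models of $\zf$.

\subsection{Notation}
An \textbf{instance} of $\s D$ is a structure $\s X$ in the signature of $\s D$. Its elements are \textbf{variables}, and a \textbf{solution} is a homomorphism $\s X\to\s D$. An instance is \textbf{finitely solvable} if all of its finite substructures have solutions. If a group $G$ acts on $\s X$ by automorphisms, then $\s X/G$ is the set of orbits, equipped with the images of the relations. Its solutions correspond to the $G$-invariant solutions of $\s X$.

Graphs are undirected and have no loops. We write $X\to Y$ if there is a graph homomorphism from $X$ to $Y$, and $|X|$ for the number of vertices. The letters $H$ and $J$ always denote finite connected graphs with at least one edge. Doubles of such graphs are again of this kind.

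Statements marked (ZF) are proved without choice. Those marked (Con(ZF)) assume that $\zf$ is consistent. Everything else is proved in ZFC.

\subsection{Tools}
We first restate $K_{\s D_H}$ in the language of pocsets \cite{Ro}.

\begin{definition}
A \textbf{pocset} is a partial order $P$ with an order-reversing involution $a\mapsto a^*$ such that $a\not\leq a^*$ for all $a$. We regard $P$ as a graph in which $a$ and $b$ are adjacent when $a\leq b^*$. A \textbf{partial orientation} of $P$ is an upward closed set $U$ with $U\cap U^*=\varnothing$. Its \textbf{undecided part} is the pocset $P_U=P\setminus(U\cup U^*)$.

Let $O_H$ be the statement that every pocset $P$ has a partial orientation $U$ with $H\not\to P_U$.
\end{definition}

If $W$ is a partial orientation of $P_U$, then $U\cup W$ is a partial orientation of $P$. For any $a\in P_U$ we may take $W=\{b\in P_U:b\geq a\}$. Hence a finite pocset has an orientation with empty undecided part. Viewing a pocset as an instance of $2\sat$, we see that $K_{2\sat}$ gives such an orientation for every pocset. So $K_{2\sat}$ implies every $O_H$.

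\begin{lemma}[\zf]\label{lem: pocsets}
$K_{\s D_H}$ is equivalent to $O_H$.
\end{lemma}
\begin{proof}
Given a pocset $P$, let $\s X_H(P)$ be the instance with domain $P$ in which $N$ is the graph of $*$, the order is that of $P$, and $R_H$ is the set of homomorphisms $H\to P$. A map $f:P\to\{-1,0,1\}$ is a solution exactly when there is a partial orientation $U$ with $H\not\to P_U$ such that $f$ is $1$ on $U$, $-1$ on $U^*$, and $0$ on $P_U$. By the preceding remarks $\s X_H(P)$ is finitely solvable. So $K_{\s D_H}$ implies $O_H$.

Now assume $O_H$, and let $\s X$ be finitely solvable. Form the set of literals $x$ and $x^*$ for variables $x$, with $x^{**}=x$. Give it the least preorder that is reversed by $*$ and contains the following inequalities:
\begin{itemize}
\item $x\leq y^*\leq x$ for each constraint $N(x,y)$;
\item $x\leq y$ for each order constraint $x\leq y$;
\item $x_u\leq x_v^*$ for each constraint $R_H((x_v)_v)$ and each edge $uv$ of $H$.
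\end{itemize}
Put
\[Z=\{a:a^*\leq a\leq a^*\},\qquad U_0=\{a:a^*\leq a\}\setminus Z.\]
The literals $a$ that are incomparable with $a^*$ form a pocset $P$, once we identify equivalent literals. Take a partial orientation $U$ of $P$ with $H\not\to P_U$. Let $f$ be $1$ on $U_0\cup U$, $-1$ on $(U_0\cup U)^*$, and $0$ elsewhere.

Suppose $a\leq b$. Then $a^*\leq a$ implies $b^*\leq b$, and $b\leq b^*$ implies $a\leq a^*$. It follows that $U_0\cup U$ is upward closed, so $f$ is monotone. Thus $f$ solves $\s X$ unless it vanishes on some constraint $R_H((x_v)_v)$.

Suppose it does. If $x_u\in Z$ and $uv$ is an edge, then $x_u\leq x_v^*$ gives $x_v\leq x_v^*$. As $f(x_v)=0$, we get $x_v\in Z$. Since $H$ is connected, either all $x_v$ lie in $Z$ or all lie in $P_U$. In the first case, finitely many constraints force every $x_v$ to be $0$, contradicting finite solvability. In the second case $H\to P_U$, which is also a contradiction.
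\end{proof}

Both constructions in this proof are canonical. In particular, a group acting on $\s X$ acts on $P$, and an invariant $U$ yields an invariant solution.

Our independence results all pass through the following notion.

\begin{definition}
Let $G$ be a group of permutations of a countably infinite set $A$. For finite $e\subseteq A$, write $G_e$ for the pointwise stabilizer of $e$. An \textbf{$e$-instance} is an instance on which $G_e$ acts by automorphisms so that each variable is fixed by $G_s$ for some finite $s\supseteq e$. We call such an $s$ a \textbf{support} of the variable. The group $G$ is \textbf{$\s D$-amenable} if, for every finite $e$, every solvable $e$-instance of $\s D$ has a $G_e$-invariant solution.
\end{definition}

The action on an $e$-instance extends to the closure of $G_e$ in $\sym(A)$. So $\s D$-amenability depends only on the closure of $G$.

\begin{theorem}\label{thm: transfer}
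Let $A$ and $G$ be as above in the constructible universe $L$, and let $L[c]$ be a Cohen extension. There is a model $M\subseteq L[c]$ of $\zf$ with the following properties, for every library $\s D$.
\begin{enumerate}
\item If $G$ is $\s D$-amenable in $L[c]$, then $M\models K_{\s D}$.
\item Suppose that in $L$ there is a solvable $G$-invariant instance of $\s D$, with domain contained in some $A^k$, that has no $G_e$-invariant solution for any finite $e$. Then $M\models\neg K_{\s D}$.
\end{enumerate}
\end{theorem}

This is proved in Appendix \ref{app: zf}. As usual, the forcing argument is to be read as a relative consistency proof.

\section{2-element structures}

In this section we prove Theorem \ref{thm: boolean}. The idea is that a generic partial order has no invariant linear extension, but it does have an invariant \emph{signed} average of linear extensions. Signed averages preserve linear equations.

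Consider the finite structures with a partial order $\sqsubseteq$, a linear extension $\prec$ of $\sqsubseteq$, and an unrelated linear order $<$. Let $\bb A^*=(A,\sqsubseteq,\prec,<)$ be their Fra\"iss\'e limit. A linear extension of a subposet can always be prolonged to the whole poset. So the reduct $\bb A=(A,\sqsubseteq,<)$ is the Fra\"iss\'e limit of the finite sets with a partial order and an unrelated linear order \cite[Section 5]{KPT}. Put $G=\aut(\bb A)$ and $G^*=\aut(\bb A^*)$.

Partial orders with a linear extension form a Ramsey class \cite{NR}. Adding an unrelated linear order preserves this, because the free superposition of two Ramsey classes with strong amalgamation is Ramsey \cite{Bo}. Hence $G^*$ is extremely amenable \cite{KPT}, and so is each open subgroup $G^*_e$ \cite{BPT}. That is, every continuous action of $G^*_e$ on a nonempty compact space has a fixed point.

Fix a finite $e\subseteq A$. A \textbf{ranking} of a finite set $s\supseteq e$ is a total preorder $w$ on $s$ in which $a$ is strictly below $b$ whenever $a\sqsubset b$, and whenever $a,b\in e$ and $a\prec b$. If $w$ has $k$ equivalence classes, its \textbf{weight} is
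\[\sigma(w)=(-1)^{|s|-k}.\]
Up to sign, these are Euler characteristics of cells of an open order polytope. The same device underlies the measure on $\aut(\bb R,<)$ in \cite{HS}.

\begin{lemma}\label{lem: weights}
Let $e\subseteq s\subseteq s'$ be finite and let $w$ be a ranking of $s$. The weights of the rankings of $s'$ that restrict to $w$ add up to $\sigma(w)$. In particular, the weights of all rankings of $s'$ add up to $1$.
\end{lemma}
\begin{proof}
We may assume $s'=s\cup\{a\}$ with $a\notin s$. By transitivity, the $\sqsubset$-predecessors of $a$ in $s$ lie strictly below its $\sqsubset$-successors in $w$. Say that $j$ classes of $w$ lie strictly above all the predecessors and strictly below all the successors. Then $a$ can join one of these $j$ classes, which changes the sign. Or it can form a new class in one of $j+1$ gaps, which does not. The total is $(j+1-j)\sigma(w)$. For the last claim, note that $e$ has a single ranking, of weight $1$.
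\end{proof}

\begin{prop}\label{prop: linear}
The group $G$ is $\bb F_p$-amenable for every prime $p$.
\end{prop}
\begin{proof}
Let $\s X$ be a solvable $e$-instance. The group $G_e^*$ acts continuously on the compact space of solutions, so there is a $G_e^*$-invariant solution $f$.

Let $w$ be a ranking of $s$, and let $\lambda(w)$ be the linear order obtained by breaking the ties of $w$ with $<$. It extends $\sqsubseteq$ and agrees with $\prec$ on $e$. By the extension property of $\bb A^*$ and the homogeneity of $\bb A$, some $g\in G_e$ maps $(s,\lambda(w))$ increasingly into $(A,\prec)$. For a variable $x$ with support $s$, put
\[f_w(x)=f(gx).\]
This does not depend on $g$. Indeed, if $g'$ is another choice, then $g'g\inv\res gs$ is a partial automorphism of $\bb A^*$ fixing $e$. It extends to some $h\in G^*_e$, and $f(g'x)=f(hgx)=f(gx)$. The following are now immediate:
\begin{enumerate}
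\item $f_w$ satisfies every constraint whose variables have support $s$;
\item if $s_0\subseteq s$ is also a support of $x$, then $f_w(x)=f_{w\res s_0}(x)$;
\item $f_{gw}(gx)=f_w(x)$ for $g\in G_e$, where $gw$ is the transported ranking of $gs$.
\end{enumerate}
Define
\[\bar f(x)=\sum_w\sigma(w)f_w(x)\in\bb F_p,\]
summing over the rankings of any support of $x$. By (2) and Lemma \ref{lem: weights}, the choice of support does not matter. By (3), $\bar f$ is $G_e$-invariant. Given a constraint, take a common support of its variables. By (1), $\bar f$ restricts there to an integer combination of satisfying tuples whose coefficients add up to $1$. The relation is affine, so $\bar f$ satisfies the constraint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: boolean}]
Apply Theorem \ref{thm: transfer} to $G$ as computed in $L$. This group is dense in the automorphism group of $\bb A$ computed in $L[c]$. So by Proposition \ref{prop: linear}, every $K_{\bb F_p}$ holds in $M$.

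Let $P\subseteq A^2$ be the set of $\sqsubseteq$-incomparable pairs. Make it a pocset by setting $(a,b)^*=(b,a)$ and
\[(a,b)\leq(a',b')\;:\Longleftrightarrow\; a'\sqsubseteq a\text{ and }b\sqsubseteq b'.\]
Fix $H$ and a finite set $e$. Call a point \emph{free} if it is $<$-above and $\sqsubseteq$-incomparable with every point of $e$. The elements of $P$ with free coordinates form two $G_e$-orbits, according to whether $a<b$ or $b<a$. The involution exchanges these orbits.

There are distinct free points $a_i,b_i$, for $1\leq i\leq |H|$, whose only comparabilities are $b_i\sqsubset a_j$ for $i\neq j$. We may prescribe their $<$-order at will. The pairs $(a_i,b_i)$ form a clique in $P$, so each of the two orbits contains a clique of size $|H|$.

A partial orientation contains no two adjacent elements. Hence a $G_e$-invariant partial orientation $U$ misses both orbits, and $H\to P_U$. So $\s X_H(P)$ has no $G_e$-invariant solution, and $K_{\s D_H}$ fails in $M$. Since $K_{2\sat}$ implies $K_{\s D_H}$, it fails too.
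\end{proof}

\section{Compactness principles for graphs}

We now prove Theorems \ref{thm: criterion} and \ref{thm: universal}. The implications come first.

\begin{lemma}[\zf]\label{lem: doubling}
If $J$ maps to an iterated double of $H$, then $O_J$ implies $O_H$.
\end{lemma}
\begin{proof}
Clearly $O_J$ implies $O_{J'}$ when $J\to J'$. So it is enough to show that $O_{H^v}$ implies $O_H$.

Given a pocset $P$, choose $U$ so that $H^v\not\to P_U$, and put
\[W=\{\phi(v)^*:\phi\text{ is a homomorphism }H\to P_U\}.\]
Lowering $\phi(v)$ keeps $\phi$ a homomorphism, so $W$ is upward closed in $P_U$. Suppose $a,a^*\in W$, say $\phi(v)=a^*$ and $\psi(v)=a$. For any neighbors $x,y$ of $v$ we have $\phi(x)\leq a\leq\psi(y)^*$. So $\phi$ and $\psi$ combine to a homomorphism $H^v\to P_U$, which is impossible.

Thus $W$ is a partial orientation of $P_U$. It decides the image of $v$ under every homomorphism $H\to P_U$. Therefore $H\not\to P_{U\cup W}$.
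\end{proof}

For the converse, we will build a group that acts on a pocset containing $H$ and preserves no nonempty partial orientation of it. This requires certain words to be nontrivial in the group. We then impose enough torsion to rule out any similar action with $J$ in place of $H$.

\subsection{Legal paths}\label{sec: legal}
Fix $H$, and let
\[F=\langle r_v\ (v\in V(H))\mid r_v^2=1\rangle.\]
A word $r_{v_1}\cdots r_{v_k}$ is \textbf{legal} if $v_1,\dots,v_k$ is a walk in $H$. The inverse of a legal word is its reversal, which is again legal. A path, ray, or two-sided line in the Cayley graph of a quotient of $F$ is \textbf{legal} if all of its finite subpaths have legal labels. Cayley graphs and word lengths always refer to the generators $r_v$, and each involution contributes a single undirected edge.

Suppose that $G$ is a hyperbolic quotient of $F$ in which legal words are geodesic. We write $\s B(G)$ for the graph on the Gromov boundary $\partial G$ in which two points are adjacent when a legal line joins them.

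This applies to $F$ itself, whose Cayley graph is a tree $T$. For a nonempty finite subtree $S\subseteq T$, define a graph $H_S$ as follows. Its vertices are the edges of $T$ with exactly one endpoint in $S$. Two of them are adjacent if the geodesic that begins with one and ends with the other is legal. Note that $H_{\{1\}}\cong H$.

\begin{lemma}\label{lem: tree}
The following are equivalent:
\begin{enumerate}
\item $J$ maps to an iterated double of $H$;
\item $J\to H_S$ for some $S$;
\item $J\to H_S$ for some $S$ with $|S|\leq 2|J||H|$;
\item $J\to\s B(F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\epsilon$ be a vertex of $H_S$, and let $\rho\in F$ be the involution that inverts the edge $\epsilon$. For other vertices $x,y$ of $H_S$, the geodesic from $x$ to $\rho y$ crosses $\epsilon$. It is legal exactly when $x$ and $y$ are both adjacent to $\epsilon$ in $H_S$. Hence $H_{S\cup\rho S}\cong(H_S)^\epsilon$. So the iterated doubles of $H$ are the graphs $H_S$ with $S$ obtained from $\{1\}$ by such reflections. This gives $(1)\Rightarrow(2)$.

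For $(2)\Rightarrow(4)$, prolong each vertex of $H_S$ to a legal ray leading away from $S$.

For $(4)\Rightarrow(1)$, let $v\mapsto\xi_v$ be a homomorphism. Reflections can add any chosen neighboring vertex to $S$. So we can obtain by reflections an $S$ that meets the line from $\xi_u$ to $\xi_v$ for every edge $uv$ of $J$. Send $v$ to the edge by which the ray from $S$ to $\xi_v$ leaves $S$. This is a homomorphism $J\to H_S$.

It remains to prove $(2)\Rightarrow(3)$. Take $S$ of least size with $J\to H_S$, and mark the vertices of $S$ that lie on an edge in the image of $J$. Every leaf of $S$ is marked, since otherwise we could delete it. So $S$ is a union of fewer than $2|J|$ paths whose inner vertices are unmarked and have degree $2$ in $S$. If two edges on one of these paths had the same label, we could identify them and delete the part between them. This creates no new pair of consecutive labels, so it would give a smaller example. Hence each path has at most $|H|$ edges.
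\end{proof}

Condition (3) can be checked by a finite search. This proves the decidability claim in Theorem \ref{thm: criterion}.

\subsection{Limits of hyperbolic groups}
Fix a nonempty finite set $\s J$ of graphs, none of which maps to an iterated double of $H$. In particular, no $J\in\s J$ is bipartite. Let $m=\max_{J\in\s J}|J|$.

\begin{definition}
A quotient $G$ of $F$ is \textbf{good} if:
\begin{enumerate}
\item[(G1)] $G$ is hyperbolic;
\item[(G2)] legal words are geodesic in $G$;
\item[(G3)] a product of at most $m$ legal words that is trivial in $G$ is trivial in $F$;
\item[(G4)] any two legal rays with the same endpoint in $\partial G$ have a common subray.
\end{enumerate}
\end{definition}

The group $F$ is good. By (G3), the generators remain distinct in any good quotient.

\begin{lemma}\label{lem: no J}
If $G$ is good and $J\in\s J$, then $J\not\to\s B(G)$.
\end{lemma}
\begin{proof}
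Suppose that $v\mapsto\xi_v$ is a homomorphism. For each edge $uv$ of $J$, choose a legal line $\ell_{uv}$ joining $\xi_u$ and $\xi_v$. By (G4), for each $v$ the lines $\ell_{uv}$ share a ray $\rho_v$ converging to $\xi_v$. Shorten these rays so that $\rho_u$ and $\rho_v$ are disjoint on $\ell_{uv}$. Let $w_{uv}$ be the label of the segment of $\ell_{uv}$ from the start of $\rho_u$ to the start of $\rho_v$.

The product of the words $w_{uv}$ around any cycle of $J$ is trivial in $G$. By (G3) it is trivial in $F$. So there are $g_v\in F$ with $g_uw_{uv}=g_v$ for all edges $uv$. Let $\tilde\xi_v\in\partial F$ be the endpoint of the ray that starts at $g_v$ and has the same label as $\rho_v$. For each edge $uv$, a line with the label of $\ell_{uv}$ joins $\tilde\xi_u$ to $\tilde\xi_v$. Thus $J\to\s B(F)$, contradicting Lemma \ref{lem: tree}.
\end{proof}

We use two standard facts about a hyperbolic group $G$ \cite[Chapter 8]{GH}.
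\begin{enumerate}
\item[(H1)] An element $t$ of infinite order fixes exactly two points $t^+,t^-\in\partial G$, and $t^n\to t^+$ uniformly on compact subsets of $\partial G\setminus\{t^-\}$.
\item[(H2)] If elements $p,q$ of infinite order share one fixed point, then they share both, and $p^a=q^b$ for some nonzero integers $a,b$.
\end{enumerate}
Fact (H1) has the following consequence when $G$ is non-elementary.
\begin{enumerate}
\item[(H3)] Let $\xi\neq\eta$. If elements $t_n$ of infinite order converge to the constant $\xi$ uniformly on compact subsets of $\partial G\setminus\{\eta\}$, then $t_n^+\to\xi$ and $t_n^-\to\eta$.
\end{enumerate}
Indeed, let $U\ni\xi$ and $V\ni\eta$ be small disjoint open sets. For large $n$, $t_n$ maps the complement of $V$ into $U$, and $t_n\inv$ maps the complement of $U$ into $V$. Iterating gives $t_n^+\in\overline U$ and $t_n^-\in\overline V$.

Also, if $G$ is good, then adjacency in $\s B(G)$ is closed in the space of pairs of distinct points. This is because geodesic lines whose endpoints converge to two distinct points all meet a fixed ball. A subsequence of them therefore converges, and a limit of legal lines is legal.

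\begin{definition}
A \textbf{tour} of $J$ is a walk $v_1,\dots,v_k$ that traverses every edge of $J$ and has $v_k$ adjacent to $v_1$. Given group elements $(h_v)_{v\in V(J)}$, a \textbf{value} of this tour is any product $h_{v_1}^{\pm1}\cdots h_{v_k}^{\pm1}$.
\end{definition}

The next lemma is the key step. It says that if all values of tours follow legal lines, then $J$ appears in the boundary.

\begin{lemma}\label{lem: tours}
Let $G$ be good, let $J\in\s J$, and let $(h_v)_{v\in V(J)}$ be elements of $G$. Then some tour has a value $t$ such that either $t$ has finite order, or $t^+$ and $t^-$ are not adjacent in $\s B(G)$.
\end{lemma}
\begin{proof}
Suppose that every value $t$ has infinite order and that $t^+$ is always adjacent to $t^-$. Let $\Sigma_v$ be the set of values of tours starting at $v$. For an edge $vu$, let $\Sigma_{vu}\subseteq\Sigma_v$ be the set of values of tours starting at $v$ and ending at $u$. These sets are nonempty semigroups, and $\Sigma_{vu}\inv=\Sigma_{uv}$.

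\emph{Step 1: each $\Sigma_v$ contains two elements with no common fixed point.} Otherwise, by (H2), all elements of some $\Sigma_v$ fix the same two points $\xi,\eta$. Let $u$ be a neighbor of $v$, and take $s\in\Sigma_{vu}$. For $w\in\Sigma_u$ we have $sw\inv s\in\Sigma_v$, so $w$ fixes $\xi$ and $\eta$. As $J$ is connected, all values of all tours fix $\xi$ and $\eta$.

If $p,q\in\Sigma_u$ had different attracting points, then (H2) would give $p^aq^b=1$ with $a,b\geq1$. This is impossible, since $p^aq^b\in\Sigma_u$. So each vertex $u$ determines one attracting point in $\{\xi,\eta\}$. Adjacent vertices determine different points, because $\Sigma_{vu}\inv=\Sigma_{uv}$. Thus $J$ is bipartite, a contradiction. In particular, $G$ is non-elementary.

\emph{Step 2: the set $\Lambda_v=\{t^+:t\in\Sigma_v\}$ is infinite.} Take $p,q\in\Sigma_v$ as in Step 1. The points $p^kq^+$, for $k\geq1$, are distinct, so all but at most one of them differ from $q^-$. For such $k$, (H3) gives $(p^kq^n)^+\to p^kq^+$ as $n\to\infty$. So $\Lambda_v$ has infinite closure.

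\emph{Step 3: if $uv$ is an edge, $p\in\Sigma_u$, $q\in\Sigma_v$, and $p^+\neq q^+$, then $p^+$ is adjacent to $q^+$.} By (H2), $p^-\neq q^-$. Take $c\in\Sigma_{vu}$. If both $cp^-$ and $c^2p^-$ were equal to $q^-$, then $c$ would fix $q^-$ and we would get $p^-=q^-$. So, replacing $c$ with $c^2$ if needed, we may assume $cp^-\neq q^-$. The elements
\[t_n=q^n\,c\,p^{-n}\]
lie in $\Sigma_{vu}$. They converge to $q^+$ uniformly on compact subsets of $\partial G\setminus\{p^+\}$. By (H3), $t_n^+\to q^+$ and $t_n^-\to p^+$. Since adjacency is closed, $p^+$ is adjacent to $q^+$.

By Step 2 we can pick pairwise distinct points $\xi_v\in\Lambda_v$. By Step 3 they give a homomorphism $J\to\s B(G)$. This contradicts Lemma \ref{lem: no J}.
\end{proof}

Elements of the second kind in Lemma \ref{lem: tours} can be made torsion at no cost. We prove this in Appendix \ref{app: sc}.

\begin{lemma}\label{lem: kill}
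Let $G$ be good. Suppose that $t\in G$ has infinite order and that $t^+$ and $t^-$ are not adjacent in $\s B(G)$. Then $G/\langle\!\langle t^n\rangle\!\rangle$ is good for some $n\geq1$.
\end{lemma}

\begin{prop}\label{prop: group}
There is a quotient $\Gamma$ of $F$ such that:
\begin{enumerate}
\item no nonempty legal word is trivial in $\Gamma$;
\item for every $J\in\s J$ and all $(h_v)_{v\in V(J)}$ in $\Gamma$, some tour of $J$ has a value of finite order.
\end{enumerate}
\end{prop}
\begin{proof}
Enumerate the pairs consisting of a graph $J\in\s J$ and a family $(h_v)_{v\in V(J)}$ in $F$. Start with $G_0=F$. Given a good $G_i$, apply Lemma \ref{lem: tours} to the image of the $i$th family, obtaining $t$. If $t$ has finite order, put $G_{i+1}=G_i$. Otherwise let $G_{i+1}$ be given by Lemma \ref{lem: kill}. The direct limit $\Gamma$ satisfies (2) by construction, and it satisfies (1) by (G2).
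\end{proof}

\subsection{Separating the principles}
We now translate the two properties of $\Gamma$ into statements about pocsets.

\begin{lemma}\label{lem: fails}
The group $\Gamma$ acts freely on a countable pocset $P$ such that $H\to P$ and the only invariant partial orientation of $P$ is empty.
\end{lemma}
\begin{proof}
Let $P=\Gamma\times V(H)$, with $\Gamma$ acting by left multiplication. Put $(g,v)^*=(gr_v,v)$. Let $\leq$ be the reflexive and transitive closure of the relations
\[(g,u)\leq(gr_v,v)\qquad\text{for edges }uv\text{ of }H.\]
The involution reverses these relations. The elements above $(g,u)$ are the pairs $(gr_{v_1}\cdots r_{v_k},v_k)$, where $u=v_0,v_1,\dots,v_k$ is a walk. By Proposition \ref{prop: group}(1), $\leq$ is antisymmetric.

Suppose $(g,u)\leq(g,u)^*$. Then there is such a walk with $v_k=u$ and $r_{v_1}\cdots r_{v_k}=r_u$. Here $k\neq0$ since $r_u\neq1$, and $k\neq1$ since $H$ has no loops. So $r_{v_1}\cdots r_{v_{k-1}}$ is a nonempty legal word that is trivial in $\Gamma$, which is impossible. Thus $P$ is a pocset.

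The map $v\mapsto(1,v)$ is a homomorphism $H\to P$. Finally, $gr_vg\inv$ sends $(g,v)$ to $(g,v)^*$. So no invariant partial orientation contains $(g,v)$.
\end{proof}

\begin{lemma}\label{lem: holds}
Let $J\in\s J$. Every solvable instance of $\s D_J$ on which $\Gamma$ acts has an invariant solution.
\end{lemma}
\begin{proof}
By the remark after Lemma \ref{lem: pocsets}, it is enough to consider an action of $\Gamma$ on a pocset $P$, and to find an invariant partial orientation $U$ with $J\not\to P_U$. Let $U$ be a maximal invariant partial orientation.

Let $a\in P_U$. By maximality, the upward closure in $P_U$ of the orbit of $a^*$ contains some $b$ together with $b^*$. So there is $h\in\Gamma$ with $ha^*\leq a$. Applying $*$ and then $h\inv$ gives $h\inv a^*\leq a$ as well.

Now suppose that $v\mapsto a_v$ is a homomorphism $J\to P_U$. Choose $h_v$ with $h_v^{\pm1}a_v^*\leq a_v$. By Proposition \ref{prop: group}(2), some tour $v_1,\dots,v_k$ has a value $t=g_1\cdots g_k$ of finite order, where $g_i=h_{v_i}^{\pm1}$. Put $v_{k+1}=v_1$. For each $i$,
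\[g_i\,a_{v_{i+1}}\leq g_i\,a_{v_i}^*\leq a_{v_i}.\]
Chaining these inequalities gives $ta_{v_1}\leq a_{v_1}$. As $t$ has finite order, $ta_{v_1}=a_{v_1}$, so every inequality in the chain is an equality. Thus $a_{v_{i+1}}=a_{v_i}^*$ for all $i$. The tour traverses every edge, so $v\mapsto a_v$ is a proper $2$-coloring of $J$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: criterion}]
Lemmas \ref{lem: pocsets} and \ref{lem: doubling} give $(2)\Rightarrow(1)$. Suppose that $(2)$ fails. By Lemma \ref{lem: tree} this is a finite check, so $\zf$ proves it. Construct $\Gamma$ in $L$ for $\s J=\{J_1,\dots,J_k\}$, and take $P$ from Lemma \ref{lem: fails}. Let $A=P\times\omega$ be the disjoint union of countably many copies of $P$. Let $G=\bigoplus_\omega\Gamma$ act on $A$, one summand on each copy. Then $G_e$ is the direct sum of the summands whose copies miss $e$.

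The properties in Proposition \ref{prop: group} are absolute, so Lemma \ref{lem: holds} is true in $L[c]$. Work there, and let $\s X$ be a solvable $e$-instance of $\s D_J$, where $J\in\s J$. Write $\Gamma^n$ for the sum of the first $n$ summands of $G_e$. If $\s X/\Gamma^n$ is solvable, then the next summand acts on it, and Lemma \ref{lem: holds} shows that $\s X/\Gamma^{n+1}$ is solvable. By induction and compactness, $\s X$ has a $G_e$-invariant solution. So $G$ is $\s D_J$-amenable.

On the other hand, a $G_e$-invariant partial orientation of $A$ is empty on each copy of $P$ that misses $e$. So $\s X_H(A)$ has no $G_e$-invariant solution. By Theorem \ref{thm: transfer}, there is a model of $\zf$ in which every $K_{\s D_{J_i}}$ holds and $K_{\s D_H}$ fails.
\end{proof}

\subsection{Universality}
To deduce Theorem \ref{thm: universal}, we need a large class of graphs for which doubling creates no new homomorphisms. Mycielski's construction provides one.

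Let $X$ be a nonempty finite graph without isolated vertices. The graph $\mu(X)$ has vertices $x$ and $x'$ for each $x\in V(X)$, and one further vertex $z_X$. Its edges are the edges of the $5$-cycles
\[\Pi_{xy}=(z_X,\,x',\,y,\,x,\,y'),\qquad xy\text{ an edge of }X.\]
So $\mu(X)$ is connected and not bipartite. It is triangle-free if $X$ is. Forgetting primes gives a homomorphism $\mu(X)-z_X\to X$, and $X\to Y$ implies $\mu(X)\to\mu(Y)$. Note that a homomorphism from a $5$-cycle to a triangle-free graph is injective.

\begin{lemma}\label{lem: pentagons}
If $H$ is triangle-free, then so is $H^v$. If moreover $X$ is connected and $\mu(X)\to H^v$, then $\mu(X)\to H$.
\end{lemma}
\begin{proof}
Call the two copies of $H-v$ the \emph{sides} of $H^v$, and call an edge between them \emph{crossing}. The neighborhood of $v$ is independent. So no edge within a side has both of its ends on crossing edges. This rules out triangles.

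It also rules out a $5$-cycle with three vertices on one side and two on the other. Such a cycle would have two or four crossing edges, and in either case one of its remaining edges would have both ends on crossing edges. Hence every $5$-cycle has at least four vertices on one side, its \emph{main side}. A vertex of the cycle off the main side is a copy of a neighbor of $v$.

Two $5$-cycles with three common vertices have the same main side. Now fix a homomorphism $\mu(X)\to H^v$. The cycles $\Pi_{xy}$ and $\Pi_{xw}$ share $z_X,x,x'$, so their images have the same main side. As $X$ is connected, the main side is the same for all $\Pi_{xy}$. Identify this side with $H-v$, and send all vertices of the image on the other side to $v$. This gives $\mu(X)\to H$.
\end{proof}

\begin{lemma}\label{lem: mycielski}
Let $X$ and $Y$ be nonempty finite graphs without isolated vertices, where $Y$ has no cycles of length $3$ or $5$. Then $\mu(X)$ maps to an iterated double of $\mu(Y)$ if and only if $X\to Y$.
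\end{lemma}
\begin{proof}
If $X\to Y$, then $\mu(X)\to\mu(Y)$. For the converse we may treat each component separately, so assume that $X$ is connected. By Lemma \ref{lem: pentagons} and induction, there is a homomorphism $\phi:\mu(X)\to\mu(Y)$. Since $\mu(Y)-z_Y$ maps to $Y$, it has no $5$-cycles. So exactly one vertex of each $\Pi_{xy}$ is sent to $z_Y$.

If $\phi(z_X)=z_Y$, then $\phi$ maps $X$ into $\mu(Y)-z_Y$, and so $X\to Y$. Otherwise, the set $\{x:z_Y\in\{\phi(x),\phi(x')\}\}$ contains exactly one end of each edge of $X$. Then $X$ is bipartite, and again $X\to Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: universal}]
Fiala, Hubi\v cka, Long, and Ne\v set\v ril proved that every countable partial order embeds into the homomorphism order of finite graphs strictly between $K_2$ and the undirected $7$-cycle \cite[Theorems 1.1 and 1.3]{FHLN}. So there are graphs $X_q$ in this interval with $X_q\to X_{q'}$ if and only if $q\leq q'$. They have no cycles of length $3$ or $5$, and we may delete their isolated vertices. Put $\s D_q=\s D_{\mu(X_q)}$. By Theorem \ref{thm: criterion} and Lemma \ref{lem: mycielski}, $\zf+K_{\s D_q}\vdash K_{\s D_{q'}}$ if and only if $q\leq q'$.

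We have already seen that $K_{2\sat}$ implies each $K_{\s D_H}$. Finally, we check that $\sign(x_1+\dots+x_n)$ is a polymorphism of $\s D_H$ when $H$ is not bipartite. It preserves $N$ and $\leq$, because $\sign$ is odd and monotone. Every $x\in R_H$ has an edge $uv$ with $x_u+x_v<0$, since equality on all edges would force $x=0$. So a sum $y$ of tuples from $R_H$ satisfies $y_u+y_v\leq0$ on all edges, with strict inequality on at least one. Hence $y\neq0$ and $\sign(y)\in R_H$.
\end{proof}

\appendix
\section{Small cancellation}\label{app: sc}

Here we prove Lemma \ref{lem: kill}. We use the following form of Greendlinger's lemma over hyperbolic groups.

\begin{theorem}[{\cite[Lemmas 4.1, 6.6, 6.7]{Ol}}]\label{thm: olshanskii}
Let $G$ be a non-elementary hyperbolic group with a fixed finite generating set, and let $t\in G$ have infinite order. There are a constant $\varepsilon$ and arbitrarily large integers $n$ such that:
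\begin{enumerate}
\item $\bar G=G/\langle\!\langle t^n\rangle\!\rangle$ is hyperbolic;
\item every geodesic word of $G$ representing a nontrivial element of $\langle\!\langle t^n\rangle\!\rangle$ has a subword equal in $G$ to $xt^ky$, where $|x|,|y|\leq\varepsilon$ and $|k|\geq0.9n$.
\end{enumerate}
\end{theorem}

In the terminology of \cite{Ol}, one takes large $n$ such that $\langle t^n\rangle$ is normal in the maximal elementary subgroup containing $t$. The relator $t^n$ then satisfies the condition $C(\varepsilon,\mu,\lambda,c,\rho)$ with $23\mu<0.05$ and $\varepsilon$ independent of $n$. Item (2) says that a reduced diagram has a cell whose contiguity degree to the boundary exceeds $1-23\mu$.

\begin{proof}[Proof of Lemma \ref{lem: kill}]
Any edge of $H$ gives a legal line, so $\s B(G)$ has an edge. Since $t^+$ and $t^-$ are not adjacent, $\partial G$ has more than two points. So $G$ is non-elementary and Theorem \ref{thm: olshanskii} applies.

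For $g,a\in G$, fix an integer $\pi_g(a)$ such that $gt^{\pi_g(a)}$ is a point of $g\langle t\rangle$ nearest to $a$. For a path $\gamma$ from $a$ to $b$ in the Cayley graph of $G$, put
\[\Delta_g(\gamma)=|\pi_g(b)-\pi_g(a)|.\]
This depends only on the endpoints of $\gamma$, and it is subadditive under concatenation. The sequence $(t^k)_{k\in\bb Z}$ is a quasi-geodesic. So the standard properties of projections in a hyperbolic space give constants $\tau>0$ and $C$, independent of $n$, with the following properties. Here $\gamma$ is any geodesic, with endpoints $a$ and $b$.
\begin{enumerate}
\item[(P1)] If $\Delta_g(\gamma)>C$, then $\gamma$ passes within $C$ of both $gt^{\pi_g(a)}$ and $gt^{\pi_g(b)}$.
\item[(P2)] If $\gamma$ passes within $\varepsilon$ of $gt^i$ and $gt^j$, then $\Delta_g(\gamma)\geq|i-j|-C$.
\item[(P3)] The word length of $t^k$ differs from $\tau|k|$ by at most $C$.
\end{enumerate}
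We make three estimates.

\emph{(a) If the label of a path $\gamma$ is trivial in $\bar G$ but not in $G$, then $\Delta_g(\gamma)\geq0.9n-C$ for some $g$.} Replace $\gamma$ with a geodesic, and apply Theorem \ref{thm: olshanskii} and (P2).

\emph{(b) There is a constant $B$ with $\Delta_g(\gamma)\leq B$ for all $g$ and all legal paths $\gamma$.} Legal paths are geodesic by (G2). If there were no such $B$, then by (P1) and translation there would be legal paths passing within $C$ of $t^{-i}$ and $t^j$ with $i$ and $j$ both arbitrarily large. These paths meet a fixed ball. A subsequence would converge to a legal line joining $t^-$ and $t^+$, contrary to our hypothesis.

\emph{(c) If $n$ is large and the label of $\gamma$ is geodesic in $\bar G$, then $\Delta_g(\gamma)\leq0.6n$ for all $g$.} The label is also geodesic in $G$. If the bound failed, (P1) would give a subword equal in $G$ to $xt^ky$ with $|x|,|y|\leq C$ and $|k|>0.6n$. By (P3), this subword has length at least $\tau|k|-3C$. In $\bar G$ it equals $xt^{k'}y$ for some $k'=k\pm n$ with $|k'|\leq|k|-0.2n$. That element has length at most $\tau|k|-0.2\tau n+3C$. For large $n$ this is shorter, a contradiction.

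Choose $n$ as in Theorem \ref{thm: olshanskii}, so large that (c) holds and $mB+C<0.1n$. Then $\bar G$ satisfies (G1). We verify the other three conditions.

\emph{(G2).} Let $\alpha$ be a legal word, and let $\beta$ be a geodesic word of $\bar G$ for the same element of $\bar G$. A path labeled $\alpha\beta\inv$ has $\Delta_g\leq B+0.6n<0.9n-C$ for all $g$. By (a), $\alpha=\beta$ in $G$. Since $\alpha$ is geodesic in $G$, it is no longer than $\beta$.

\emph{(G3).} A path labeled by a product of at most $m$ legal words has $\Delta_g\leq mB<0.9n-C$ for all $g$. If the product is trivial in $\bar G$, then it is trivial in $G$ by (a), and hence in $F$.

\emph{(G4).} Take two legal rays in $\bar G$ with the same endpoint. They are geodesic, so their $j$th vertices stay within some distance $R$ of each other. Let $\alpha_j$ and $\beta_j$ be the labels of their first $j$ edges. There are geodesic words $x$ and $y_j$ of $\bar G$, of length at most $R$, such that
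\[x\,\beta_j\,y_j\,\alpha_j\inv=1\quad\text{in }\bar G.\]
Suppose that this word is nontrivial in $G$. Read it as a path in $G$ with four pieces, and take $g$ from (a). By (b) and (c), each of the pieces labeled $x$ and $y_j$ has
\[\Delta_g\geq0.9n-C-2B-0.6n>C.\]
Let $a$ and $b$ be the endpoints of the piece labeled $\beta_j$. Applying (P1) to its two neighboring pieces, we see that $a$ is within $R+C$ of $gt^{\pi_g(a)}$ and $b$ is within $R+C$ of $gt^{\pi_g(b)}$. By (b) and (P3),
\[j=d(a,b)\leq2R+3C+\tau B.\]
So for all larger $j$ the word is trivial in $G$. The two rays therefore lift to legal rays in $G$ that stay a bounded distance apart. The lifts have a common subray by (G4) for $G$, and hence so do the original rays.
\end{proof}

\section{ZF results}\label{app: zf}

It remains to prove Theorem \ref{thm: transfer}. The principles $K_{\s D}$ quantify over all sets, so the Jech--Sochor embedding theorem does not suffice. A $\zf$ model for a direct sum of finite cyclic groups was built in \cite{KTV}. For general groups we compare three symmetric extensions, two of which satisfy UFL. See \cite{Je} for background.

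Let $I=A\times\omega$, and let $\bb P$ be the forcing of finite partial functions $I\times\omega\to2$. A generic $c$ gives a Cohen real $c_i$ for each $i\in I$. Put $C_a=\{c_{(a,n)}:n\in\omega\}$. For $g\in G$, define $\hat g\in\sym(I)$ by $\hat g(a,n)=(ga,n)$. Let $\s K$ be the group of permutations of $I$ that preserve first coordinates, and let
\[\s G=\{\hat g\kappa:g\in G,\ \kappa\in\s K\}.\]
The groups $\sym(I)\supseteq\s G\supseteq\s K$, each with finite supports in $I$, give symmetric extensions
\[N_0\subseteq M\subseteq N.\]
The middle one is the model we want. For finite $s\subseteq I$, write $\s K_s$ and $\s G_s$ for the pointwise stabilizers, and $\bar s$ for the projection of $s$ to $A$.

The model $N_0$ is the basic Cohen model $L(\{c_i:i\in I\})$. It satisfies UFL by the Halpern--L\'evy theorem \cite{HL}. The model $N=L(\langle C_a:a\in A\rangle)$ satisfies UFL as well, because it is a recoding of the basic Cohen model. To see this, take $A=\omega$, start with a generic sequence of Cohen reals, and put $d$ into $C_a$ when $0^a1d$ occurs in the sequence. This produces a $\bb P$-generic for which $\langle C_a\rangle$ is interdefinable with the original set of reals. By homogeneity of $\bb P$, the conclusion holds for every generic.

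We will use the usual restriction property. Suppose that all names in a formula are fixed by $\s K_s$. Then the formula is true in $L[c]$ if and only if it is forced by a finite part of $c\res s$.

\begin{proof}[Proof of Theorem \ref{thm: transfer}]
$(1)$ Let $\s X\in M$ be finitely solvable. It has a solution $f\in N$. Take a hereditarily $\s G$-symmetric name $\dot{\s X}$, a hereditarily $\s K$-symmetric name $\dot f$, and a condition $p_0\subseteq c$ forcing that $\dot f$ solves $\dot{\s X}$. Let $e\subseteq I$ be a finite support for all three, and put $G'=G_{\bar e}$.

For $g\in G'$, the permutation $\hat g$ fixes $p_0$ and $\dot{\s X}$. So the name $\hat g\dot f$ is interpreted as a solution $f_g$ of $\s X$. This name is again fixed by $\s K_e$. For each variable $x$, define
\[\varphi_x:G'\to D,\qquad\varphi_x(g)=f_g(x).\]
Let $\dot x$ be a hereditarily $\s G$-symmetric name for $x$, with support $s\supseteq e$. By the restriction property, $\varphi_x(g)=d$ if and only if a finite part of $c\res s$ forces $(\hat g\dot f)(\dot x)=d$. This has two consequences. First, $\varphi_x\in L[c\res s]\subseteq N_0$. Second, $\varphi_x(ug)=\varphi_x(g)$ for $u\in G_{\bar s}$, because $\hat u$ fixes $\dot x$ and every condition supported on $s$.

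The group $G'$ acts on the power $\s D^{G'}$ by left translation. Let $\s Z\in N_0$ be the substructure consisting of those functions in $N_0$ that are fixed by $G_{s'}$ for some finite $s'\supseteq\bar e$. This is an $\bar e$-instance, and evaluation at the identity solves it. By $\s D$-amenability, $\s Z/G'$ is solvable in $L[c]$. So it is finitely solvable in $N_0$, and by UFL it is solvable in $N_0$. We obtain a translation-invariant homomorphism $\nu:\s Z\to\s D$ in $N_0$.

The map $x\mapsto\varphi_x$ is a homomorphism $\s X\to\s Z$. So $\bar f(x)=\nu(\varphi_x)$ is a solution of $\s X$. We must show that $\bar f\in M$.

Take a hereditarily $\sym(I)$-symmetric name $\dot\nu$, and a condition $p_1\subseteq c$ extending $p_0$ that forces $\dot\nu$ to be translation-invariant. Let $e'\supseteq e$ support both. Let $\dot\varphi_{\dot x}$ be the canonical name for the function $g\mapsto(\hat g\dot f)(\dot x)$. Then $\bar f$ has the name
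\[\bigl\{(p,\langle\dot x,\check d\rangle):p\leq p_1,\ \dot x\in\operatorname{dom}\dot X,\ p\Vdash\dot x\in\dot X\wedge\dot\nu(\dot\varphi_{\dot x})=\check d\bigr\}.\]
Let $\pi\in\s G_{e'}$ act on first coordinates as $g_0\in G'$. For $g\in G'$, the permutations $\pi\hat g$ and $\widehat{g_0g}$ differ by an element of $\s K_e$, so $\pi\hat g\dot f=\widehat{g_0g}\dot f$. Hence $\pi\dot\varphi_{\dot x}$ is a name for a left translate of $\dot\varphi_{\pi\dot x}$. Since $\pi$ fixes $p_1$, $\dot\nu$, and $\dot X$, it fixes the displayed name. Thus $\bar f\in M$.

$(2)$ Let $\s Y$ be the given instance. Transport it along $a\mapsto C_a$. The resulting instance has a $\s G$-invariant canonical name, so it lies in $M$, and it is finitely solvable there. Suppose that it has a solution in $M$, with a name $\dot f$ of support $e$.

The canonical names $\dot C_a$ are fixed by $\s K$. So for each variable $(a_1,\dots,a_k)$, the value of $\dot f(\dot C_{a_1},\dots,\dot C_{a_k})$ is decided by a finite part of $c\res e$. For $g\in G_{\bar e}$, the permutation $\hat g$ fixes this condition and $\dot f$, and it sends $\dot C_a$ to $\dot C_{ga}$. So we obtain a $G_{\bar e}$-invariant solution of $\s Y$ in $L[c]$.

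It follows that $\s Y/G_{\bar e}$ is finitely solvable in $L$. By compactness in $L$, it is solvable there. This contradicts the hypothesis on $\s Y$.
\end{proof}

\end{document}
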